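\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\def\Tr{\hbox{\rm Tr}\,}
\def\diag{\hbox{\rm diag}\,}
\def\Pf{\noindent{\bf Proof}. }
\def\qed{\ \hfill q.e.d.\par\vspace{3mm}}

\newtheorem{Lem}{Lemma}[section]
\newtheorem{Def}[Lem]{Definition}
\newtheorem{The}[Lem]{Theorem}
\newtheorem{Prop}[Lem]{Proposition}

\begin{document}

\title{Reliability function of quantum channels with entangled code words}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract.} The reliability function for arbitrary entangled code words is determined above the critical rate for depolarizing channels, unital qubit channels, and covariant entanglement-breaking and Hadamard channels. It equals the sphere packing exponent. For channels of full Kraus rank in the first two classes, the least error probability is determined up to a constant factor. In contrast, for amplitude damping and for almost every qubit channel, entangled code words exceed the sphere packing exponent at every rate between the critical rate and the capacity.

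\vspace{3mm}
{\bf Running Head: } Reliability function with entangled code words

\section{Introduction}

The reliability function of a channel is the best exponent with which the decoding error can decrease at a transmission rate $R$. For a classical channel it is described by the auxiliary function $E_c(p,s)$ and the sphere packing exponent
$$
E^c_{sp}(R)=\max_p\sup_{s\geq0}\left[E_c(p,s)-sR\right].
$$
The classical theory rests on the following facts \cite{Gal,Eli,Dob}.
\begin{itemize}
\item[(a)] $E_c(p,s)$ is concave in $s$.
\item[(b)] Random coding attains the exponent $E_c(p,s)-sR$ for $0\leq s\leq1$.
\item[(c)] No code exceeds $E^c_{sp}(R)$. Hence this is the reliability function above the critical rate.
\item[(d)] $\max_pE_c(p,s)$ is additive over uses of the channel.
\item[(e)] For the $d$-ary symmetric channel above the critical rate, the least error probability at length $n$ has the order $n^{-(1+s)/2}e^{-nE^c_{sp}(R)}$, where $s$ attains the supremum.
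\end{itemize}

For classical-quantum channels, (a) was proved on $[0,1]$ by Fujii, Nakamoto and Yanagi \cite{FNY} and on $[0,\infty)$ in \cite{CH}. Property (c) was proved in \cite{Dal}, and (b) in \cite{Ren,LY,CL}. These theorems treat code words which are tensor products. The sender of a quantum channel may also use entangled code words. Then (b) remains valid, but (c), (d) and (e) come into question, and the converse bound is listed as open in \cite{CL}. To our knowledge the reliability function has not been determined even for the depolarizing channel.

\section{Quantum reliability function}

All spaces are finite dimensional and all logarithms are natural. Let $\Phi$ be a quantum channel with output space $\mathbb{C}^d$. A code consists of arbitrary input states $w^1,\ldots,w^M$ of $\Phi^{\otimes n}$ and a measurement $\{X_j\}$. Let $P_e(M,n)$ be the minimum of
$$
\bar P=\frac1M\sum_{j=1}^M\Tr\left[\Phi^{\otimes n}(w^j)(I-X_j)\right]
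$$
over all codes. The reliability function is
\begin{equation}\label{eq:E}
E(R)=-\liminf_{n\to\infty}\frac1n\log P_e(\lceil e^{nR}\rceil,n).
\end{equation}
We write $P_e(M,n,L)$ for the minimum when the decoder returns a list of at most $L$ messages. In that case $X_j$ represents the event that the list contains $j$, so that $0\leq X_j\leq I$ and $\sum_jX_j\leq LI$.

For a finite ensemble $\pi=\{\pi_i,\rho_i\}$ of input states with outputs $S_i=\Phi(\rho_i)$, the auxiliary function is
$$
E_q(\pi,s)=-\log\Tr\left[\Big(\sum_i\pi_iS_i^{\frac1{1+s}}\Big)^{1+s}\right].
$$
It vanishes at $s=0$, and its derivative there is the Holevo quantity of the ensemble. We denote the maximal Holevo quantity by $C$ and put
\begin{equation}\label{eq:sp}
E_q(\Phi,s)=\max_\pi E_q(\pi,s),\qquad
E_{sp}(R)=\sup_{s\geq0}\left[E_q(\Phi,s)-sR\right].
\end{equation}
By Carath\'eodory's theorem $d^2+1$ letters suffice, so the maximum exists and is continuous in $s$.

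Let $R_\infty$ be the infimum of the rates with $E_{sp}(R)<\infty$. The convex function $E_{sp}$ is continuous for $R>R_\infty$. The critical rate $R_{cr}\geq R_\infty$ is the infimum of the rates at which the supremum in (\ref{eq:sp}) is attained by some $s<1$. Maximizers do not increase with $R$. Hence for $R_{cr}<R<C$ the supremum is attained by some $0<s<1$.

\begin{Prop}[\cite{CL},\cite{Dal}]\label{prop:cq}
For every ensemble $\pi$ and $0\leq s\leq1$,
\begin{equation}\label{eq:rc}
P_e(M,n)\leq2M^se^{-nE_q(\pi,s)}.
\end{equation}
If the code words are restricted to tensor products of letters from a fixed finite set of states, then the error exponent at a rate $R>R_\infty$ is at most $E_{sp}(R)$.
\end{Prop}

We consider the following channels. The {\it depolarizing channel} is $\Phi(\rho)=\lambda\rho+(1-\lambda)I/d$, where $-1/(d^2-1)\leq\lambda\leq1$. A {\it qubit channel} acts on Bloch vectors by $\xi\mapsto T\xi+c$. It is {\it unital} if $c=0$, and then we put $\lambda=\|T\|$. For depolarizing and unital qubit channels the vector
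$$
p_\lambda=\Big(\lambda+\frac{1-\lambda}d,\ \frac{1-\lambda}d,\ \ldots,\ \frac{1-\lambda}d\Big)
$$
majorizes the spectrum of every output. Suitable bases of the input and output spaces turn these channels into the classical channel on $\mathbb{Z}_d$ with additive noise of law $p_\lambda$. The {\it generalized amplitude damping channel} is the qubit channel with
$$
T=\diag(\sqrt\eta,\sqrt\eta,\eta),\quad c=(0,0,(1-\eta)(1-2\nu)),\quad 0<\eta<1,\ \ 0\leq\nu\leq\tfrac12 .
$$
Amplitude damping is the case $\nu=0$. A channel is {\it entanglement-breaking} if it consists of a measurement followed by a preparation of states. It is a {\it Hadamard channel} if its complementary channel $\Phi^c$, the map to the environment, is entanglement-breaking. For all these channels $C$ is known to be the classical capacity \cite{Kin1,Kin2,Sho,KMNR,Wu}.

We call $\Phi$ {\it covariant} if there are unitaries $U_i,V_i$ and probabilities $\pi_i$ such that $\Phi(V_i\rho V_i^*)=U_i\Phi(\rho)U_i^*$ for all $\rho$ and $\sum_i\pi_iU_iZU_i^*=(\Tr Z)I/d$ for all $Z$. Depolarizing and unital qubit channels are covariant. Since $\Tr A^{1+s}\geq d^{-s}(\Tr A)^{1+s}$ for $A\geq0$, with equality for scalar $A$, a covariant channel satisfies
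\begin{equation}\label{eq:cov}
E_q(\Phi,s)=s\log d-(1+s)\log\min_\rho\Tr\Phi(\rho)^{\frac1{1+s}}.
\end{equation}

The closest earlier work is due to Song, Wang, Tomamichel and Fang \cite{SWTF}. For the depolarizing channel they proved that product inputs minimize $\det(I+t\Phi^{\otimes n}(\rho))$. They conjectured that the output of a pure product input majorizes all other outputs, and proved this up to an additive error $O(n^{-1/2})$. That estimate gives the third-order coding rate at a fixed error probability, but it does not control exponentially small errors. Second-order rates for entanglement-breaking, Hadamard and qubit channels are given in \cite{SF}, and error exponents of the erasure channel in \cite{Wil}. In the opposite direction, Cheng and Berta \cite{CB} showed that the random coding exponent with shared entanglement between sender and receiver can be superadditive.

Below we prove (c) for depolarizing, unital qubit, and covariant entanglement-breaking and Hadamard channels (Theorem \ref{th:main}). For the first two classes with full Kraus rank, we prove majorization of the spectral tails up to a constant factor and deduce (e) (Theorems \ref{th:maj} and \ref{th:order}). Finally we show that (c) and (d) fail for almost every qubit channel (Theorem \ref{th:fail}).

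\section{Main Results}

We begin with a determinant inequality. For a channel $\Psi$ and $t\geq0$ put
$$
\ell_\Psi(t)=\min_\rho\log\det(I+t\Psi(\rho)).
$$
This is a concave function of $t$ with $\ell_\Psi(0)=0$. By concavity of $\log\det$, the minimum is attained at a pure state. On a pure state $\Psi$ and $\Psi^c$ have the same nonzero output eigenvalues, so $\ell_{\Psi^c}=\ell_\Psi$.

\begin{Def}
A channel $\Phi$ has the determinant property if, for every channel $\Psi$ and every $t\geq0$, some output of $\Phi$ has a spectrum $p=(p_1,\ldots,p_d)$ with
\begin{equation}\label{eq:det}
\ell_{\Phi\otimes\Psi}(t)\geq\sum_{j}\ell_\Psi(tp_j).
\end{equation}
\end{Def}

\begin{Prop}[\cite{Kin1},\cite{Kin2}]\label{prop:king}
Let $\Phi$ be a depolarizing or unital qubit channel and let $\sigma$ be an input state. Put $\Gamma(\rho)=\lambda\rho+(1-\lambda)\diag\rho$. Then $\Phi$ is a convex combination of channels $\rho\mapsto V\Gamma(U\rho U^*)V^*$, where $U,V$ are unitary and every diagonal entry of $U\sigma U^*$ equals $1/d$.
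\end{Prop}

\begin{Lem}\label{lem:sep}
Let $A_i\geq0$, let $a_j$ be the eigenvalues of $A=\sum_iA_i$, and let $Y_i$ be output states of a channel $\Psi$. Then
$$
\log\det\Big(I+\sum_iA_i\otimes Y_i\Big)\geq\sum_j\ell_\Psi(a_j).
$$
\end{Lem}

\Pf We restrict to the support of $A$ and take orthonormal eigenvectors $e_j$ of $A$. As in \cite{FNY} we put $C_i=A_i^{1/2}A^{-1/2}$, so that $\sum_iC_i^*C_i=I$. Let
$$
G=A^{-1}\otimes I,\qquad B=\sum_iC_i^*C_i\otimes Y_i,\qquad P_j=e_je_j^*\otimes I.
$$
The left side of the assertion equals $\Tr\log(G+B)-\Tr\log G$.

The maps ${\cal M}_1(Z)=GZ+ZB$ and ${\cal M}_2(Z)=ZG+BZ$ are positive definite for the Hilbert--Schmidt inner product, and
$$
\langle I,(\log{\cal M}_1)I\rangle=\langle I,(\log{\cal M}_2)I\rangle=\sum_j\Tr\left[P_j\log(a_j^{-1}+B)\right].
$$
Their mean acts on functions of $G+B$ as multiplication by $G+B$. Operator concavity of the logarithm therefore gives
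$$
\Tr\log(G+B)\geq\sum_j\Tr\left[P_j\log(a_j^{-1}+B)\right].
$$
By Jensen's operator inequality \cite{HP},
$$
\log(a_j^{-1}+B)\geq\sum_iC_i^*C_i\otimes\log(a_j^{-1}+Y_i).
$$
Since $\sum_i\|C_ie_j\|^2=1$, we obtain
$$
\Tr\log(G+B)-\Tr\log G\geq\sum_{j,i}\|C_ie_j\|^2\log\det(I+a_jY_i)\geq\sum_j\ell_\Psi(a_j).
$$
\qed

The next proof follows the scheme used for Schatten norms in \cite{Kin1,Kin2,Kin3,KMNR}, with Lemma \ref{lem:sep} in place of the Lieb--Thirring inequality. For the depolarizing channel, (\ref{eq:prod}) is the theorem of \cite{SWTF} quoted above.

\begin{Prop}\label{prop:det}
Entanglement-breaking, Hadamard, depolarizing and unital qubit channels have the determinant property. In the last two cases one can take $p=p_\lambda$, and hence
\begin{equation}\label{eq:prod}
\ell_{\Phi^{\otimes n}}(t)\geq\sum_z\log\left(1+t\,p_\lambda^{\otimes n}(z)\right).
\end{equation}
\end{Prop}

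\Pf Let $\rho$ be a pure input state of $\Phi\otimes\Psi$ with first marginal $\sigma$. If $\Phi$ is entanglement-breaking, then $t(\Phi\otimes\Psi)(\rho)$ has the form treated in Lemma \ref{lem:sep} with $A=t\Phi(\sigma)$. This gives (\ref{eq:det}).

If $\Phi$ is a Hadamard channel, we apply the same argument to $\Phi^c\otimes\Psi^c$ and find
\begin{equation}\label{eq:had}
\log\det\left(I+t(\Phi\otimes\Psi)(\rho)\right)\geq\Tr\ell_\Psi(t\Phi^c(\sigma)).
\end{equation}
The right side is concave in $\sigma$. It is therefore smallest at a pure state, where $\Phi^c$ can be replaced by $\Phi$. This gives (\ref{eq:det}) again.

The channel $\Gamma$ is a Hadamard channel with $\Gamma^c(\sigma)=\sum_i\sigma_{ii}u_iu_i^*$, where the $u_i$ are unit vectors with mutual inner products $\lambda$. If all $\sigma_{ii}=1/d$, this matrix has the spectrum $p_\lambda$. So Proposition \ref{prop:king}, concavity of $\log\det$ and (\ref{eq:had}) give (\ref{eq:det}) with $p=p_\lambda$ in the last two cases. Induction on $n$ gives (\ref{eq:prod}).
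\qed

The first main theorem determines the reliability function.

\begin{The}\label{th:main}
Let $\Phi$ be a depolarizing channel, a unital qubit channel, or a covariant entanglement-breaking or Hadamard channel. Then $E(R)\leq E_{sp}(R)$ for $R>R_\infty$. For $R_{cr}<R<C$ the lower limit in (\ref{eq:E}) is a limit, and
$$
E(R)=E_{sp}(R)=\max_{0\leq s\leq1}\left[s(\log d-R)-(1+s)\log\min_\rho\Tr\Phi(\rho)^{\frac1{1+s}}\right].
$$
\end{The}

\Pf For a state $S$ we have both $\log(I+tS)\leq\log(1+t)I$ and $\log(I+tS)\leq tS$. Hence for $0\leq X\leq I$,
$$
\log\det(I+tS)\leq\log(1+t)\Tr X+t\,\Tr[S(I-X)].
$$
Averaging over the messages of any code, we have
\begin{equation}\label{eq:code}
\ell_{\Phi^{\otimes n}}(t)\leq\frac{d^n}M\log(1+t)+t\bar P.
\end{equation}

We bound the left side from below by a classical change of measure. Fix $R_\infty<R''<R'<R$ and put $E'=E_{sp}(R')$. For the spectrum $p$ of an output of $\Phi$ let
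$$
g(s)=s(\log d-R')-(1+s)\log\sum_jp_j^{\frac1{1+s}}.
$$
By (\ref{eq:cov}), $g(s)\leq E'$ and $g(s)\leq E_{sp}(R'')-s(R'-R'')$. Since $g(0)=0$, the maximum of $g$ on $[0,\infty)$ is attained at some $s\leq s_0=E_{sp}(R'')/(R'-R'')$. For this $s$ let $v$ be the probability vector proportional to $p^{1/(1+s)}$. With the entropy $H$ and the relative entropy $D$, differentiation gives
$$
g'(s)=\log d-R'-H(v),\qquad g(s)-sg'(s)=D(v\|p).
$$
At the maximum $g'(s)\leq0$ and $sg'(s)=0$. Thus
\begin{equation}\label{eq:tilt}
H(v)\geq\log d-R',\qquad D(v\|p)\leq E'.
\end{equation}
Under $v$ the variance of $\log v_j$ is at most $d$. The variance of $\log(v_j/p_j)$ is at most $s_0^2d$, because this variable differs from $-s\log v_j$ by a constant.

Now put $t=d^ne^{n(E'-R')}$. Applying (\ref{eq:det}) repeatedly, we get
$$
\ell_{\Phi^{\otimes n}}(t)\geq\sum_z\log(1+tQ(z)),
$$
where $Q$ is a distribution on $\{1,\ldots,d\}^n$ under which the law of each letter, given the preceding letters, is the spectrum of an output of $\Phi$. Replace each of these conditional laws $p$ by the corresponding $v$, and call the resulting distribution $V$. By (\ref{eq:tilt}) and Chebyshev's inequality for sums of martingale differences, there is a constant $b$, independent of $n$, such that
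$$
-\log V(z)\geq n(\log d-R')-b\sqrt n,\qquad\log\frac{V(z)}{Q(z)}\leq nE'+b\sqrt n
$$
hold together with $V$-probability at least $1/2$. For such $z$,
$$
\min\{1,tQ(z)\}\geq V(z)\,d^ne^{-nR'-b\sqrt n}.
$$
Since $\log(1+x)\geq\frac12\min\{1,x\}$, it follows that $\ell_{\Phi^{\otimes n}}(t)\geq\frac14d^ne^{-nR'-b\sqrt n}$.

If $M\geq e^{nR}$, the first term on the right of (\ref{eq:code}) is $O(nd^ne^{-nR})$. Hence $\bar P\geq\frac18e^{-nE'-b\sqrt n}$ for large $n$. Letting $R'\uparrow R$ gives $E(R)\leq E_{sp}(R)$. For $R>R_{cr}$ the matching bound is (\ref{eq:rc}), and the formula follows from (\ref{eq:cov}).
\qed

The factor $\log(1+t)$ in (\ref{eq:code}) has the order $n$. It allows for a few very large eigenvalues which carry most of the determinant. To obtain (e) we show that this cannot occur. We say that $\Phi$ has {\it full Kraus rank} if its Choi matrix is invertible. For the depolarizing channel this means $-1/(d^2-1)<\lambda<1$. Let $\tau_k(S)$ be the sum of all but the $k$ largest eigenvalues of $S$, and use the same notation for probability vectors.

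\begin{The}\label{th:maj}
Let $\Phi$ be a depolarizing or unital qubit channel of full Kraus rank, and let $R>0$. There is a positive integer $K$ such that
$$
\tau_k\left(\Phi^{\otimes n}(\rho)\right)\geq\frac1K\,\tau_{Kk}\left(p_\lambda^{\otimes n}\right)
$$
for all $n$, all states $\rho$ and all integers $1\leq k\leq d^ne^{-nR}$.
\end{The}

\Pf Put $S=\Phi^{\otimes n}(\rho)$, and let $\Delta_i$ be the map which replaces the $i$-th tensor factor by $I/d$. For some $0<\gamma<1$ the map $Z\mapsto\Phi(Z)-\gamma(\Tr Z)I/d$ is completely positive. Hence $S$ is invertible and $S\geq\gamma\Delta_i(S)$. Let
$$
f(x)=\frac x{1+x},\qquad F=f(tS),\qquad N(t)=\Tr F.
$$
The function $f$ is operator monotone and operator concave, and $\Delta_i$ is an average of unitary conjugations. So
$$
F\geq f(\gamma t\Delta_i(S))\geq\gamma f(t\Delta_i(S))\geq\gamma\Delta_i(F).
$$
As $I-F\geq0$, it follows that
\begin{equation}\label{eq:growth}
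tN'(t)=\Tr[F(I-F)]\geq\gamma\Big(N(t)-\frac1n\sum_{i=1}^n\Tr[F\Delta_i(F)]\Big).
\end{equation}

We estimate the last sum as in the Fourier proof that small subsets of the discrete cube expand. Let $U$ run over the $d^{2n}$ tensor products of discrete Weyl operators, and let $|U|$ be the number of factors different from $I$. Choose $0<\delta<1$ so small that, for every $n$, at most $e^{nR/2}$ of them satisfy $|U|\leq\delta n$. We have $|\Tr U^*F|\leq N(t)$ and $d^{-n}\sum_U|\Tr U^*F|^2=\Tr F^2\leq N(t)$. Therefore
\begin{align*}
\frac1n\sum_{i=1}^n\Tr[F\Delta_i(F)]&=d^{-n}\sum_U\Big(1-\frac{|U|}n\Big)|\Tr U^*F|^2\\
&\leq(1-\delta)N(t)+\delta d^{-n}e^{nR/2}N(t)^2.
\end{align*}
Suppose that $N(t)\leq\frac12d^ne^{-nR/2}$. Since $N$ is increasing, (\ref{eq:growth}) gives $uN'(u)\geq\frac12\gamma\delta N(u)$ for all $0<u\leq t$. Thus
\begin{equation}\label{eq:reverse}
\log\det(I+tS)=\int_0^tN(u)\frac{du}u\leq\frac2{\gamma\delta}N(t).
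\end{equation}

Take $t=k/\tau_k(S)$. Then $N(t)\leq k+t\tau_k(S)=2k$, so (\ref{eq:reverse}) applies as soon as $e^{nR/2}\geq4$. Together with (\ref{eq:prod}) it gives
$$
\sum_z\min\{1,t\,p_\lambda^{\otimes n}(z)\}\leq Kk
$$
for every $K\geq8/(\gamma\delta)$. So at most $Kk$ entries of $p_\lambda^{\otimes n}$ exceed $1/t$, and the sum of the others is at most $Kk/t=K\tau_k(S)$. For the finitely many remaining $n$ it suffices to take $K\geq d^n$.
\qed

For the depolarizing channel the conjecture of \cite{SWTF} asserts that $K=1$, and we do not prove it. For unital qubit channels $K=1$ is false in general. Let $T=\diag(\lambda_1,\lambda_2,\lambda)$ with $0\leq\lambda_2<\lambda_1\leq\lambda<1$, and take the input $\cos\theta|00\rangle+\sin\theta|11\rangle$ with small $\theta>0$. The two middle output eigenvalues are $\frac14(1-\lambda^2\pm(\lambda_1^2-\lambda_2^2)\sin2\theta)$, while the other two move by $O(\theta^2)$. Hence $\tau_2$ is smaller than at $\theta=0$.

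\begin{The}\label{th:order}
Let $\Phi$ be as in Theorem \ref{th:maj} with $\lambda\neq0$. Let $0<R<C$, and let $s$ attain the supremum in (\ref{eq:sp}). For every integer $L>s$ there are constants $b_1,b_2>0$ such that, for all large $n$,
$$
b_1n^{-\frac{1+s}2}e^{-nE_{sp}(R)}\leq P_e(\lceil e^{nR}\rceil,n,L)\leq b_2n^{-\frac{1+s}2}e^{-nE_{sp}(R)}.
$$
The upper bound is attained with product code words and a product measurement. For $R>R_{cr}$ one can take $L=1$.
\end{The}

\Pf The vector $p=p_\lambda$ takes two distinct positive values. Put $\alpha=1/(1+s)$, $Z=\sum_jp_j^\alpha$ and $v=p^\alpha/Z$. The computation of $g'$ above shows that $s>0$ is the unique solution of $H(v)=\log d-R$, and that $E_{sp}(R)=D(v\|p)$. Let $k_n=d^ne^{-nR}$, and define $t$ by $Z^nt^\alpha=\sqrt n\,k_n$. Then
$$
\log t=-n\sum_jv_j\log p_j+\frac{1+s}2\log n,\qquad\frac{k_n}t=n^{-\frac{1+s}2}e^{-nE_{sp}(R)}.
$$
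The variable $u=\log(t\,p^{\otimes n}(z))$ lies in a shifted lattice of fixed span. Under $v^{\otimes n}$ it is an affine function of a binomial variable and has the mean $O(\log n)$. Moreover $v^{\otimes n}(z)=e^{\alpha u}/(\sqrt n\,k_n)$. Let $N_u$ be the number of $z$ with the value $u$. By the local limit theorem for the binomial law, there are $c_1,c_2>0$ such that for large $n$ and lattice points $u$,
\begin{equation}\label{eq:count}
N_u\leq c_1k_ne^{-\alpha u}\quad\mbox{always},\qquad N_u\geq c_2k_ne^{-\alpha u}\quad\mbox{if }|u|\leq\sqrt n.
\end{equation}

Take any code of size $M=\lceil e^{nR}\rceil$. By Markov's inequality some message $j$ has error at most $3\bar P$ and $\Tr X_j\leq k=\lceil3Lk_n\rceil$. By Ky Fan's maximum principle its error is at least $\tau_k(\Phi^{\otimes n}(w^j))$. Theorem \ref{th:maj}, used with $R/2$, gives $3K\bar P\geq\tau_{Kk}(p^{\otimes n})$ for large $n$. By (\ref{eq:count}) there is a lattice point $u$, bounded uniformly in $n$, with $N_u\geq2Kk$. Hence $\tau_{Kk}(p^{\otimes n})\geq Kke^u/t$, which proves the lower bound.

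The upper bound is the classical argument of \cite{Eli,Dob}. Choose the code words independently and uniformly in $\mathbb{Z}_d^n$, and list the $L$ most likely ones. Suppose that the noise has the value $u$. By (\ref{eq:count}), another given word is at least as likely as the transmitted one with probability at most $c_3e^{-nR}e^{-\alpha u}$. An error requires $L$ such words. So the mean error is at most
$$
c_1\frac{k_n}t\sum_ue^{(1-\alpha)u}\min\{1,c_3^Le^{-\alpha Lu}\}.
$$
The sum is bounded uniformly in $n$, because $0<1-\alpha=\alpha s<\alpha L$.
\qed

The last main theorem shows that unitality is essential. Condition (i) below excludes only a proper algebraic subset of the qubit channels. The proof deduces commutativity from additivity; an argument of this kind is used for the relative entropy of channels in \cite{XF}.

\begin{The}\label{th:fail}
Let $\Phi$ be a qubit channel which satisfies one of the following conditions.
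\begin{itemize}
\item[\rm(i)] $T$ is invertible, and the vectors $c$ and $TT^{\top}c$ are linearly independent.
\item[\rm(ii)] $\Phi$ is a generalized amplitude damping channel with $\nu\neq\frac12$.
\end{itemize}
Then
\begin{equation}\label{eq:super}
E_q(\Phi^{\otimes8},s)>8E_q(\Phi,s)\qquad(0<s<1).
\end{equation}
Moreover $R_{cr}<C$, and $E(R)>E_{sp}(R)$ for every $R_{cr}<R<C$.
\end{The}

\Pf In both cases $\Phi$ is injective and $c\neq0$. Fix $0<s<1$, so that $\frac12<\alpha=\frac1{1+s}<1$. Take an optimal ensemble with positive weights $\pi_i$ and outputs $S_i$. By operator concavity of $x^\alpha$ its inputs can be chosen pure. Since $\Phi$ is not constant, $E_q(\Phi,s)>0$, so the $S_i$ are not all equal. Put $A=\sum_i\pi_iS_i^\alpha$ and $W=A^s$. Adding a letter with a small weight shows that
\begin{equation}\label{eq:opt}
\Tr[W\Phi(\rho)^\alpha]\geq\Tr A^{1+s}\quad\mbox{for all }\rho.
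\end{equation}
Equality holds on average over the ensemble, and hence for each $S_i$.

Assume that (\ref{eq:super}) fails. Product ensembles show that $E_q(\Phi^{\otimes m},s)$ is superadditive in $m$. Thus our product ensemble is optimal for $\Phi^{\otimes m}$ for each $m\leq8$, and the analogue of (\ref{eq:opt}) holds with $W^{\otimes m}$.

Let $S=\Phi(\psi\psi^*)$ be one of the $S_i$. Take a unit vector $\phi\perp\psi$ and put $J=\Phi(\phi\psi^*)$. The matrices $J$ and $J^*$ are traceless and linearly independent, so $J$ is not diagonal in any orthonormal basis. For $z\in\mathbb{C}$ the normalized input $\psi^{\otimes m}+z\phi^{\otimes m}$ has the output
$$
S_z=S^{\otimes m}+zJ^{\otimes m}+\bar z(J^*)^{\otimes m}+O(|z|^2),
$$
and
\begin{equation}\label{eq:min}
\Tr[W^{\otimes m}S_z^\alpha]\ \mbox{ is minimal at }z=0\qquad(1\leq m\leq8).
\end{equation}

We first show that $S$ commutes with $W$. Write $S=\diag(r_1,r_2)$ with $r_1\geq r_2$. The case $r_1=r_2$ is trivial.

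Let $r_1>r_2>0$. Put $x=\sqrt{r_1/r_2}$ and
$$
h(y)=\sum_{i,j=1}^2(r_ir_j)^{\frac{\alpha-1}2}J_{ij}W_{ji}\,y^{j-i}=ay+h_0+by^{-1}.
$$
Define a linear functional on Laurent polynomials by
$$
\Lambda(1)=1,\qquad\Lambda(y^l)=\frac{x^{\alpha l}-x^{-\alpha l}}{\alpha(x^l-x^{-l})}\quad(l\neq0).
$$
The derivative of $Z\mapsto Z^\alpha$ at $S^{\otimes m}$ multiplies each matrix entry by the divided difference of the $\alpha$-th power at the two corresponding eigenvalues $r,r'$. If $r/r'=x^{2l}$, this divided difference is $\alpha(rr')^{(\alpha-1)/2}\Lambda(y^l)$. Hence the first-order term in (\ref{eq:min}) is $2\alpha\,{\rm Re}\,[z\Lambda(h^m)]$, and so $\Lambda(h^m)=0$ for $1\leq m\leq8$. Equivalently, $\Lambda(P(h))=P(0)$ for every polynomial $P$ of degree at most $8$.

The quantities $ay$ and $by^{-1}$ have the sum $h-h_0$ and the product $ab$. Therefore $(ay)^m+(by^{-1})^m=P_m(h)$ for a polynomial $P_m$ of degree $m$, and $P_m(0)=u^m+v^m$, where $u,v$ are the roots of $\zeta^2+h_0\zeta+ab$. Applying $\Lambda$, we have
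\begin{equation}\label{eq:powers}
(a^m+b^m)(x^{\alpha m}-x^{-\alpha m})=\alpha(u^m+v^m)(x^m-x^{-m})\qquad(1\leq m\leq8).
\end{equation}
This is a linear relation among at most eight sequences $(\zeta^m)_m$ with distinct $\zeta\neq0$. By the Vandermonde determinant, each $\zeta$ has the same total coefficient on both sides.

Suppose that $(a,b)\neq(0,0)$, say $|a|\geq|b|$. On the left of (\ref{eq:powers}) the coefficient of $\zeta=ax^\alpha$ is $1$ or $2$, since the negative terms have bases of smaller modulus. On the right every coefficient is $0$, $\pm\alpha$ or $\pm2\alpha$. This is impossible for $\frac12<\alpha<1$. Thus $J_{12}W_{21}=J_{21}W_{12}=0$, and so $W_{12}=0$.

Let $r_2=0$, and take $m=1$. Every Kraus operator of $\Phi$ maps $\psi$ into the range of $S$. So $J_{12}=J_{22}=0$, and then $J_{11}=0$ and $J_{21}\neq0$. Since $\det S_z=O(|z|^2)$, we have $S_z^\alpha=S_z+O(|z|^{2\alpha})$, where $2\alpha>1$. Now (\ref{eq:min}) gives $\Tr WJ=0$, and again $W_{12}=0$.

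Next we locate the Bloch vectors $\xi_i$ of the $S_i$. They lie on the surface of the output ellipsoid, whose center is $c$. We use the following observation.
\begin{itemize}
\item[($*$)] The origin is not an average of points of maximal length in the ellipsoid.
\end{itemize}
Indeed, let points $\xi$ of maximal length $r$ have the mean $0$. The points $2c-\xi$ also lie in the ellipsoid, and their mean squared length is $4|c|^2+r^2>r^2$, which is absurd.

If $W$ were scalar, (\ref{eq:opt}) would force all $\xi_i$ to have maximal length. Since $A$ would be scalar too, we would get $\sum_i\pi_i\xi_i=0$, contrary to ($*$). Hence $W$ determines an axis with a unit vector $\omega$, and all $\xi_i$ lie on this axis. They are therefore exactly the two points where it meets the surface.

In the eigenbasis of $W$, the matrix $J$ has zero diagonal at both points. We have seen this for pure $S$. For invertible $S=\diag(r_1,r_2)$, (\ref{eq:min}) with $m=1$ gives
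$$
J_{11}\left(r_1^{\alpha-1}W_{11}-r_2^{\alpha-1}W_{22}\right)=0.
$$
If the second factor vanished, $A$ would be a multiple of $S^\alpha$. Equality in (\ref{eq:opt}) would then give $A=S^\alpha$ and $E_q(\Phi,s)=0$. So $J_{11}=J_{22}=0$. This means that the function $\xi\mapsto\omega\cdot\xi$ on the surface is stationary at both points. Consequently they are
$$
c\pm\frac{TT^{\top}\omega}{|T^{\top}\omega|}.
$$
As both are multiples of $\omega$, so are $c$ and $TT^{\top}\omega$. This contradicts (i).

In case (ii) it follows that $W=\diag(w_0,w_1)$ in the standard basis. Let $S(\theta)$ be the output of $\sqrt{1-\theta}\,|0\rangle+\sqrt\theta\,|1\rangle$, so that the optimal outputs are $S(0)$ and $S(1)$. The second diagonal entry of $S(\theta)$ is $y_\theta=\eta\theta+(1-\eta)\nu$, and
$$
\det S(\theta)=(1-\eta)\left(\eta(\theta-\nu)^2+\nu(1-\nu)\right).
$$
Equality in (\ref{eq:opt}) at $\theta=0$ and $\theta=1$ gives
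$$
w_0\left((1-y_0)^\alpha-(1-y_1)^\alpha\right)=w_1\left(y_1^\alpha-y_0^\alpha\right).
$$
Since $1-y_1>y_0$, strict concavity of the $\alpha$-th power implies $w_0>w_1$. Hence
$$
\Tr[W(S(\theta)-S(0))]=-\eta\theta(w_0-w_1)<0\qquad(\theta>0).
$$
If $\nu>0$, the $2\times2$ matrices $S(2\nu)$ and $S(0)$ have the same spectrum. So $S(2\nu)^\alpha-S(0)^\alpha$ is a positive multiple of $S(2\nu)-S(0)$. If $\nu=0$, then $S(\theta)^\alpha=S(\theta)+O(\theta^{2\alpha})$ as $\theta\downarrow0$. In either case (\ref{eq:opt}) is violated. This proves (\ref{eq:super}).

For $R_{cr}<R<C$ take $0<s<1$ attaining $E_{sp}(R)$. Applying (\ref{eq:rc}) to $\lfloor n/8\rfloor$ uses of $\Phi^{\otimes8}$, we have
$$
E(R)\geq\frac18E_q(\Phi^{\otimes8},s)-sR>E_{sp}(R).
$$

It remains to show that $R_{cr}<C$. Concavity of $E_q(\pi,\cdot)$ on $[0,\infty)$ \cite{FNY,CH} gives $E_q(\Phi,s)\leq sE_q(\Phi,1)$ for $s\geq1$, and so $R_{cr}\leq E_q(\Phi,1)$. Take an optimal ensemble for $s=1$, and put $A=\sum_i\pi_iS_i^{1/2}$ and $\bar S=\sum_i\pi_iS_i$. By the scalar Jensen inequality in the eigenbases of $S_i$ and $\bar S$, and by the Schwarz inequality,
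$$
C\geq\sum_i\pi_i\Tr[S_i(\log S_i-\log\bar S)]\geq-2\log\Tr[A\bar S^{1/2}]\geq E_q(\Phi,1)>0.
$$
Suppose that $C=E_q(\Phi,1)$. Equality in Jensen's inequality means that every eigenvector of an $S_i$ with eigenvalue $r>0$ is an eigenvector of $\bar S$ with eigenvalue $re^{-C}$. Comparing traces, we see that the $S_i$ are pure. They are not all equal, so $\bar S=I/2$. This contradicts ($*$).
\qed

\vspace{5mm}
In conclusion, above the critical rate the auxiliary function gives the exact reliability function of depolarizing and unital qubit channels, whatever entanglement the sender uses. For almost every qubit channel, entangled code words do better than product code words over any finite alphabet, although they do not raise the capacity. A generalized amplitude damping channel obeys the sphere packing bound if and only if it is unital. The value of $E(R)$ for the channels of Theorem \ref{th:fail} remains open.

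\end{document}
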